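\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Natural representations on partial injections and forms]{On the Natural Representations on Partial Injections and Forms: \\ Multiplication Table, Terwilliger Algebras and Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the set of partial injections between two finite sets, or the space of rectangular, alternating or Hermitian matrices over a finite field, and let $G$ be its natural group of symmetries. We construct an orthogonal basis of the commutant of $G$ in $L^2(X)$. We give its multiplication table, together with product formulas for the adjoints, for the kernels at nested pairs and for the Radon transforms. The table of Marco and Parcet for the power set is the part of the first case on which one of the two symmetric groups acts trivially. For matrices we compute the Fourier transform in this basis, and we determine all the irreducible modules, thin or not, of the Terwilliger algebras of the bilinear, alternating and Hermitian forms graphs.
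\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a set of $m$ elements. Marco and Parcet \cite{MP1} studied the commutant of $S(W)$ in $L^2(\mathcal{P}(W))$. It has a basis of operators $\Lambda_s^{r_1,r_2}$, which carry the $s$-th irreducible component of the functions on $r_1$-subsets to that of the functions on $r_2$-subsets. For $r_1 \ge r_2$ their kernels are normalized to be $1$ at nested pairs of sets. The main result of that paper, \cite[Theorem 2.10]{MP1}, is the table
$$\Lambda_s^{r_2,r_3} \circ \Lambda_s^{r_1,r_2} = \frac{\binom{m}{r_2}}{\binom{m}{s} - \binom{m}{s-1}} \, \Lambda_s^{r_1,r_3}.$$
Only partitions with at most two rows occur there, and each orbit is multiplicity-free. The purpose of this paper is to remove both restrictions.

We let $X$ be the set of partial injections from a second set $V$ into $W$, or the space of rectangular, alternating or Hermitian matrices over a finite field. The orbits $X_r$ of the natural group $G$ are given by the rank. To each irreducible representation $\varrho$ occurring in $L^2(X)$ we attach an integer $r_0$ and a finite set $S$ of numbers, which splits into strings, one for each row of a partition. The copies of $\varrho$ are indexed by the unions $I$ of initial segments of these strings, and the copy $I$ lies in $L^2(X_{r(I)})$ with $r(I) = r_0 + |I|$. Our main result, Theorem \ref{table}, gives an orthogonal basis of $\End_G(L^2(X))$ such that
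$$\Lambda_\varrho^{J,K} \circ \Lambda_\varrho^{I,J} = \frac{|X_{r(J)}|}{\dim \varrho} \, \Lambda_\varrho^{I,K}.$$
Any system of matrix units can be rescaled to satisfy such a rule, so the substance lies, as in \cite{MP1}, in knowing the normalization. We prove that for $J \subset I$ the kernel of $\Lambda_\varrho^{I,J}$ at nested pairs is
$$\frac{[|J|]! \, [|I \setminus J|]!}{[|I|]!} \prod_{a \in J, \ a' \in I \setminus J} \frac{a'^{+} - a}{a' - a},$$
where $a'^{+}$ is the successor of $a'$, and we compute all the adjoints. The last expression is $1$ when there is only one string. This happens for the partial injections when $S(V)$ acts trivially, and then we get back the theorem of \cite{MP1}. Everything rests on Theorem \ref{radon}, which computes the Radon transforms on every multiplicity space.

For the power set, the commutant is the Terwilliger algebra of the hypercube. Its structure is known from several points of view, see Dunkl \cite{D1}, Go \cite{Go}, Schrijver \cite{Sc}, Vallentin \cite{Va} and Srinivasan \cite{Sr}. It has been extended to subspace lattices \cite{D2,MP2} and to larger alphabets \cite{Gi}. Terwilliger algebras have also been described for Grassmann graphs \cite{LIW}, symplectic dual polar graphs \cite{BCV} and twisted Grassmann graphs in the thin case \cite{TW}. For the forms graphs, the question is among the open problems of the survey \cite{DKT}. The closest results we know are the general theory of thin modules \cite{Te}, the description of modules with endpoint $1$ \cite{HI,Mi}, and the theorem of Ito and Terwilliger \cite{IT} that $U_q(\widehat{\mathfrak{sl}}_2)$ acts on $L^2(X)$. These do not say which modules occur in general. Theorem \ref{terw} lists them all, with explicit bases and multiplicities, for the bilinear, alternating and Hermitian forms graphs. The fourth family, that of quadratic forms, is not covered by our method. Theorem \ref{fourier} computes the Fourier transform on each module. On $G$-invariant functions this is the classical computation of \cite{De,DG,St}; see also \cite{GH,Ka}.

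Two ingredients come from elsewhere. The decomposition of $L^2(X)$ is a standard consequence of Pieri's rule and of theorems of Gow \cite{Gow} and of Bannai, Kawanaka and Song \cite{BKS}. Our main tool is the split decomposition of Ito, Tanabe and Terwilliger \cite{ITT}. The shape of our formulas was suggested by the Gelfand--Tsetlin formulas for Yangians \cite{Mo}, but these are not used in the proofs.

Section \ref{s1} fixes the notation and states the results we quote. Section \ref{s2} decomposes $L^2(X)$. In Section \ref{s3} we use the adjacency operator to compute the Radon transforms. Section \ref{s4} contains the multiplication table and the Terwilliger algebras, and Section \ref{s5} is devoted to the Fourier transform.

\section{Partial injections and spaces of forms} \label{s1}

Let $m,n \ge 0$. We treat four cases at once. In the last three, called the \emph{linear cases}, $q$ is any prime power and $W$ is the space of columns of length $m$.
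\begin{itemize}
\item[(P)] $X$ is the set of partial injections from $V$ to $W$, where $|V| = n$ and $|W| = m$. Here $G = S(W) \times S(V)$ and $b = 1$.
\item[(B)] $X = \Hom(V,W)$ is the space of $m \times n$ matrices over $\F_q$. Here $G = \GL(W) \times \GL(V)$, $b = q$ and $(\alpha,\beta) = (q^m,q^n)$.
\item[(A)] $X$ is the space of alternating $m \times m$ matrices over $\F_q$. Here $G = \GL(W)$ acts by $g x g^t$, $b = q^2$ and $(\alpha,\beta) = (q^m,q^{m-1})$.
\item[(H)] $X$ is the space of Hermitian $m \times m$ matrices over $\F_{q^2}$. Here $G = \GL(W)$ acts by $g x \bar g^t$, $b = -q$ and $(\alpha,\beta) = (b^m,-b^m)$.
\end{itemize}
Let $\rk x$ be the size of the image in (P), the rank in (B) and (H), and half the rank in (A). The orbits of $G$ are the sets $X_r = \{\rk x = r\}$. An operator has \emph{degree} $k$ if it maps each $L^2(X_r)$ to $L^2(X_{r+k})$.

We write $x \le y$, and call the pair \emph{nested}, if $x$ is a restriction of $y$ in (P), or if $\rk y = \rk x + \rk(y-x)$ in the linear cases. This implies $\im x \subset \im y$, and the nested pairs of given ranks form one orbit. The \emph{Radon transforms} are
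$$(\Ra_k \psi)(y) = \sum_{x \le y, \ \rk x = \rk y - k} \psi(x), \qquad R = \Ra_1, \qquad L = R^\star.$$
Put $[k] = 1 + b + \dots + b^{k-1}$ and $[k]! = [1] \cdots [k]$. An element of $X_r$ covers $c_r = b^{r-1}[r]$ elements. It is covered by $u_r$ elements, where $u_r = (m-r)(n-r)$ in (P) and $u_r = (\alpha - b^r)(\beta - b^r)/(b-1)$ otherwise; see \cite[Section 9.5]{BCN}. Counting chains gives
\begin{equation} \label{chains}
R^k = c_1 \cdots c_k \, \Ra_k = b^{\binom k2} [k]! \, \Ra_k, \qquad |X_{r+1}| \, c_{r+1} = |X_r| \, u_r.
\end{equation}

In the linear cases, the \emph{forms graph} joins $x$ and $y$ when $\rk(x-y) = 1$. Its adjacency operator is $A = R + F + L$, with $F$ of degree $0$. We shall work with
$$\Phi = (b-1)F + \alpha + \beta - 1, \qquad \A = (b-1)(R+L) + \Phi,$$
and with the operator $\Theta$ which multiplies $L^2(X_r)$ by $\theta_r = \alpha \beta b^{-r}$. The \emph{Terwilliger algebra} $\mathcal{T}$ is generated by $A$ and the projections onto the spaces $L^2(X_r)$, or equivalently by $\A$ and $\Theta$.

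Fix a non-trivial additive character $\chi$ of $\F_q$. Let $\langle x,y \rangle = \sum x_{ij} y_{ij}$, where the sum is restricted to $i<j$ in (A). The Fourier transform is $(\Fo \psi)(y) = \sum_x \chi(\langle x,y \rangle) \psi(x)$. The function $\chi(\langle \cdot,y \rangle)$ is an eigenvector of $\A$ with eigenvalue $\theta_{\rk y}$, see \cite{De,DG,St}. Therefore
\begin{equation} \label{dual}
\Fo \A = \Theta \Fo, \qquad \Fo \Theta = \A \Fo.
\end{equation}
Moreover $\Fo$ turns the action of $g \in G$ into that of its inverse transpose. If $P_i$ is the spectral projection of $\A$ for $\theta_i$, then \eqref{dual} shows that $P_i \Theta P_j = 0$ for $|i-j| > 1$. As in \cite{IT}, this yields
\begin{equation} \label{serre}
\A^3 \Theta - (b+1+b^{-1}) (\A^2 \Theta \A - \A \Theta \A^2) - \Theta \A^3 = 0,
\end{equation}
since the $(i,j)$ block of the left side is $(\theta_i - \theta_j)(\theta_i - b\theta_j)(\theta_i - b^{-1}\theta_j) P_i \Theta P_j$.

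Let $\Gamma_k$ be $S_k$ in (P), $\GL_k(\F_q)$ in (B) and (A), and $\GL_k(\F_{q^2})$ in (H). In Green's parametrization, an irreducible representation of a general linear group is a family of partitions indexed by cuspidal representations. We write it as $(\kappa,\nu)$. Here $\nu$ is the partition attached to the trivial character of $\Gamma_1$ and $\kappa$ is the rest of the family, of size $|\kappa| = k - |\nu|$. The trivial representation is $(\emptyset,(k))$. For $S_k$ we use the usual labels, with $\kappa = \emptyset$. We need the following facts.
\begin{itemize}
\item[(R1)] The representation $\pi \circ 1_j$ of $\Gamma_{k+j}$, parabolically induced from $\pi = (\kappa,\nu)$ and the trivial representation of $\Gamma_j$, is the multiplicity-free sum of the $(\kappa,\lambda)$ with $|\lambda| = |\nu| + j$ and $\lambda_1 \ge \nu_1 \ge \lambda_2 \ge \nu_2 \ge \cdots$. The contragredient $\pi^*$ has the form $(\kappa^*,\nu)$. See \cite{Ze}.
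\item[(R2)] The permutation representation of $\Gamma_k$ on the non-singular alternating or Hermitian matrices is multiplicity-free. In (A) its constituents are the families in which all partitions have even parts \cite{BKS}. In (H) they are the representations fixed by the automorphism $g \mapsto \bar g$, which is a condition on $\kappa$ alone \cite{Gow}.
\item[(R3)] The sum of the transpositions acts on the representation $\nu$ of $S_k$ by the scalar $c(\nu) = \sum_{(i,j) \in \nu} (j-i)$. See \cite[Section I.7]{Ma}.
\end{itemize}
We also quote \cite[Lemma 4.5 and Theorem 4.6]{ITT}.

\begin{The} \label{itt}
Let $\A$ and $\Theta$ be diagonalizable operators on a finite-dimensional space, with no proper non-zero common invariant subspace. Let $V_0, \dots, V_d$ and $V_0^*, \dots, V_{d'}^*$ be their eigenspaces, with eigenvalues $\eta_i$ and $\eta_i^*$. Assume that $\Theta V_i \subset V_{i-1} + V_i + V_{i+1}$ and $\A V_i^* \subset V_{i-1}^* + V_i^* + V_{i+1}^*$ for all $i$. Then $d = d'$, and the spaces $Z_i = (V_0 + \dots + V_i) \cap (V_i^* + \dots + V_d^*)$ satisfy
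$$Z_i \oplus \dots \oplus Z_d = V_i^* + \dots + V_d^*, \quad (\A - \eta_i) Z_i \subset Z_{i-1}, \quad (\Theta - \eta_i^*) Z_i \subset Z_{i+1}.$$
\end{The}

\section{The decomposition of $L^2(X)$} \label{s2}

Let $W_0$ be the image of an element of $X_r$. Its group $\Gamma(W_0)$ acts on the functions supported on $\{\im x = W_0\}$. We say that $\psi \in L^2(X_r)$ has \emph{type} $\pi$ if its restriction to each of these sets is $\pi$-isotypic.

In (A) and (H), the functions of type $\pi$ form the $G$-module $\pi \circ 1$, where $\pi$ runs over the representations in (R2). In (P) and (B), fixing both the image and the domain, respectively the kernel, gives a copy of $L^2(\Gamma_r) = \bigoplus_\pi \pi \boxtimes \pi^*$. So in these cases the functions of type $\pi$ form the module $(\pi \circ 1) \boxtimes (\pi \circ 1)^*$.

By (R1), the irreducible components of $L^2(X)$ are therefore of the form $\varrho = \sigma$ in (A) and (H), and $\varrho = \sigma \boxtimes \tau^*$ in (P) and (B), where $\sigma = (\kappa,\lambda)$ and $\tau = (\kappa,\mu)$. In (A) and (H), $\kappa$ is subject to (R2). There is one copy of $\varrho$ for each type $\pi = (\kappa,\nu)$ such that $l_i \le t_i \le h_i$ for all $i \ge 1$, where the integers $t_i$, $l_i$ and $h_i$ are given by
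$$\begin{array}{c|ccc}
 & t_i & l_i & h_i \\ \hline
\mathrm{(P), (B)} & \nu_i & \max(\lambda_{i+1},\mu_{i+1}) & \min(\lambda_i,\mu_i) \\
\mathrm{(A)} & \nu_i/2 & \lceil \lambda_{i+1}/2 \rceil & \lfloor \lambda_i/2 \rfloor \\
\mathrm{(H)} & \nu_i & \lambda_{i+1} & \lambda_i
\end{array}$$
We define $l_0$ by the same formula. From now on $\varrho$ is a representation which does occur, so that $l_0 \ge h_1 \ge l_1 \ge h_2 \ge \cdots$. The least rank in which it occurs is $r_0 = |\kappa| + \sum_{i \ge 1} l_i$, with $|\kappa|/2$ in place of $|\kappa|$ in (A).

\begin{Def}
The \emph{label} of $(i,j)$ is $j-i$ in (P) and $b^{j-1} q^{1-i}$ in the linear cases. For $i \ge 1$, the $i$-th \emph{string} consists of the labels of $(i,j)$ with $l_i < j \le h_i$, ordered by $j$. We write $S = S(\varrho)$ for the union of the strings and $z$ for the label of $(0,l_0)$. An \emph{ideal} is a union of initial segments of the strings. We put
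$$a^+ = a+1, \quad \omega(a) = z-a \quad \text{in (P)}, \qquad a^+ = ba, \quad \omega(a) = a(z-a) \quad \text{otherwise}.$$
For disjoint subsets $I, J$ of $S$ we put
$$\varphi(I,J) = \prod_{a \in I} \prod_{a' \in J} \frac{a'^+ - a}{a' - a}.$$
\end{Def}

We omit the braces around singletons. The copies of $\varrho$ correspond to the ideals $I$, the $i$-th segment having length $t_i - l_i$. We denote them by $H_{\varrho,I}$. They are mutually orthogonal, and $H_{\varrho,I} \subset L^2(X_{r(I)})$ with $r(I) = r_0 + |I|$.

The inequalities $l_{i-1} \ge h_i$ show that the labels in $S$ are distinct, and that $a$ and $a^+$ never lie in different strings. Thus $S$ determines its strings. In (P) we have $z > a$ for all $a \in S$. In the linear cases, adding up the $l_i$ and the $h_i$ gives
\begin{equation} \label{zeta}
z = \alpha \beta \, b^{-2r_0 - |S|}.
\end{equation}
Also, the elements of $S \cup \{z\}$ have the form $\pm q^e$ with distinct exponents, and that of $z$ is the largest. Dividing by the smallest term and reducing modulo $q$, we see that
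\begin{equation} \label{sep}
\text{no non-empty sum $\textstyle\sum \pm a$ of distinct $a \in S$ is an integer multiple of $z$.}
\end{equation}

We shall use the symmetrization identity \cite[Chapter III, (1.4)]{Ma}, which in (P) follows by a limit. It says that for every set of $k$ labels
\begin{equation} \label{sym}
\sum_{\text{orderings } (a_1, \dots, a_k)} \ \prod_{i<j} \varphi(a_i,a_j) = [k]!.
\end{equation}
An ordering in which some $a^+$ precedes $a$ contributes $0$.

The algebra $\End_G(L^2(X))$ acts on the \emph{multiplicity space} $M_\varrho = \Hom_G(\varrho,L^2(X))$. This space has an orthonormal basis $(e_I)$, where $e_I$ has range $H_{\varrho,I}$. We call $a \notin I$ \emph{addable} if $I \cup a$ is an ideal, and $a \in I$ \emph{removable} if $I \setminus a$ is an ideal.

\begin{Lem} \label{edges}
There are scalars $\xi(I,a)$ such that $R e_I = \sum_{a \text{ addable}} \xi(I,a) \, e_{I \cup a}$.
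\end{Lem}

\begin{proof}
Let $\psi$ have type $\pi$ and be supported on $\{\im x = W_0\}$. Let $W_1 \supset W_0$ be an image of the next rank. The map which sends $\psi$ to the restriction of $R\psi$ to $\{\im y = W_1\}$ commutes with the stabilizer of $W_0$ in $\Gamma(W_1)$, and this stabilizer acts on $\psi$ through $\Gamma(W_0)$. By Frobenius reciprocity, the types in $R\psi$ occur in $\pi \circ 1_1$, or in $\pi \circ 1_2$ in case (A). By (R1) and (R2), they are obtained by increasing one $t_i$ by $1$.
\end{proof}

\section{The use of the adjacency operator} \label{s3}

Our goal is to prove that $|\xi(I,a)|^2$ equals the non-zero number
$$\gamma(I,a) = b^{2r_0 + |I|} \, \omega(a) \, \varphi(I,a) \, \varphi\big(a, S \setminus (I \cup a)\big).$$
We first record some identities. Let $\pi = (\kappa,\nu)$ be the type of $I$ and let $r = r(I)$. In the linear cases put $v(I,a) = b^{-r} a^{-1}$ and
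$$\Phi_I = b^r \Big( z + (b-1) \sum_{a \in S \setminus I} a - (1 - b^{-1}) \sum_{a \in I} a \Big), \qquad \Psi_I = \frac{\theta_r - \Phi_I}{b-1}.$$
In (P) put $v(I,a) = 1$ and
$$\Psi_I = (m-r)(n-r) - r - \Big( c(\lambda) - c(\nu) - \tbinom{m-r}{2} \Big) - \Big( c(\mu) - c(\nu) - \tbinom{n-r}{2} \Big).$$

If $\nu$ has $d-1$ rows, summing the geometric progressions gives
$$b^{-r} \Phi_I = \sum_{i=1}^d q^{1-i} \big( b^{h_i} + q b^{l_{i-1} - 1} \big) + b^{-1} q^{1-d} - (1 + b^{-1}) \sum_{i=1}^d q^{1-i} b^{t_i}.$$
The expression $b^{h_i} + q b^{l_{i-1}-1}$ equals $q^{\lambda_i} + q^{\mu_i}$ in (B), $q^{\lambda_i} + q^{\lambda_i - 1}$ in (A), and $0$ in (H). Hence, with $C(\lambda) = \sum_{(i,j) \in \lambda} q^{j-i}$,
\begin{equation} \label{shape}
\Phi_I = \begin{cases}
q^r + q^r (q-1) \big( C(\lambda) + C(\mu) - (1+q^{-1}) C(\nu) \big) & \text{in (B)}, \\
(b-1) q^{2r-1} C(\lambda) + \text{a function of } \pi & \text{in (A)}, \\
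\text{a function of } \pi & \text{in (H)}.
\end{cases}
\end{equation}
In (B) this can be rewritten as
$$\frac{\Psi_I}{q^r(q-1)} = [m-r][n-r] - \frac{C(\nu)}{q} - \frac{C(\lambda) - C(\nu) - [m-r]}{q-1} - \frac{C(\mu) - C(\nu) - [n-r]}{q-1}.$$
So if we fix $\lambda,\mu,\nu$, take $\kappa = \emptyset$ and let $q \to 1$, the rational functions $\Psi_I/(q-1)$, $\gamma/(q-1)$ and $v$ of case (B) tend to the numbers $\Psi_I$, $\gamma$ and $v$ of case (P).

\begin{Lem} \label{ident}
Let $K$ be an ideal and $P = S \setminus K$. Sums over $I \subset K$ run over ideals.
\begin{itemize}
\item[$(a)$] In the linear cases, with $\Sigma = \sum_{I \subset K} b^{r(I)} \neq 0$, we have
$$\sum_{I \subset K} \Phi_I = \Big( z + (b-1) \sum_{a \in P} a \Big) \Sigma, \qquad \sum_{I \subset K} \theta_{r(I)} = z b^{|P|} \, \Sigma.$$
\item[$(b)$] In all cases, $\sum_{I \subset K} \Psi_I \neq 0$ if $K \neq S$.
\item[$(c)$] In all cases, for every ideal $I$,
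$$\sum_{a \text{ addable}} (v\gamma)(I,a) - \sum_{a \text{ removable}} (v\gamma)(I \setminus a,a) = \Psi_I.$$
\end{itemize}
\end{Lem}

\begin{proof}
The sum $\Sigma$ is $b^{r_0}$ times a product of factors $[k+1] \neq 0$, one for each string of $K$, where $k$ is its length. The first formula in $(a)$ follows by applying to each of these strings the identity
$$\sum_{t=0}^k b^t \big( b^k - b^t - b^{-1}(b^t - 1) \big) = 0.$$
The second follows from \eqref{zeta} and the symmetry $t \mapsto k-t$ in each string.

By $(a)$, in the linear cases the sum in $(b)$ is $(z[|P|] - \sum_{a \in P} a) \Sigma$, which is not zero by \eqref{sep}. Passing to the limit, in (P) it is a positive multiple of $\binom{|P|}{2} + \sum_{a \in P} (z-a) > 0$.

For $(c)$ in the linear cases, consider the rational function
$$y \longmapsto b^{r(I)} \, \frac{z-y}{y} \prod_{a \in I} \frac{y - a/b}{y-a} \prod_{a \in S \setminus I} \frac{y - ba}{y-a}.$$
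Its residue at $0$ is $\theta_{r(I)}$ by \eqref{zeta}. Its residue is $-(b-1)(v\gamma)(I,a)$ at an addable $a$ and $(b-1)(v\gamma)(I \setminus a,a)$ at a removable $a$. At any other $a \in S$ the pole cancels. The residues add up to the coefficient of $1/y$ at infinity, which is $\Phi_I$. This proves $(c)$, and case (P) follows by the limit.
\end{proof}

\begin{Lem} \label{flat}
In the linear cases $\Phi e_I = \Phi_I e_I$, and the eigenvalues of $\A$ on $M_\varrho$, with multiplicities, are the numbers $\theta_{r(I)}$. In \textnormal{(P)} we have $(LR - RL) e_I = \Psi_I e_I$.
\end{Lem}

\begin{proof}
In (P), the terms of $LR$ and $RL$ which replace one pair of $x$ by a pair disjoint from all of $x$ cancel. What remains is $(m-r)(n-r) - r - F_W - F_V$. Here $F_W$ sums over the transpositions which exchange a point of $\im x$ with a point outside it, and $F_V$ is the analogous sum for the domain. By (R3), $F_W$ acts on $e_I$ by $c(\lambda) - c(\nu) - \binom{m-r}{2}$, and similarly for $F_V$.

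Now consider the linear cases. Since a matrix is conjugate to its transpose, $\Fo$ maps the $\varrho$-isotypic component onto the $\varrho^*$-isotypic one. The representation $\varrho^*$ has the same $r_0$ and $S$. So the assertion on $\A$ follows from \eqref{dual}.

We claim that $e_I$ is an eigenvector of $\Phi$, with an eigenvalue $\Phi_I + \delta$, where $\delta$ has the form $\delta_1(\sigma,\pi) + \delta_2(\tau,\pi)$ in (B) and depends only on $\pi$ in (A) and (H). In this claim $m$ and $n$ are allowed to vary.

Granting the claim, we prove $\delta = 0$ by induction on the rank. The trace of $\Phi$ on $M_\varrho$ is that of $\A$. By Lemma \ref{ident}$(a)$ with $K = S$, the sum of $\delta$ over all the ideals is therefore $0$. If $\sigma = \pi$ or $\tau = \pi$, then $\pi$ is the type of the ideal $S$, and all the other ideals have smaller rank. So $\delta = 0$ in that situation. This settles (A) and (H). In (B) we conclude with
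$$\delta(\sigma,\tau,\pi) = \delta(\sigma,\pi,\pi) + \delta(\pi,\tau,\pi) - \delta(\pi,\pi,\pi) = 0.$$

It remains to prove the claim. In (H), an edge inside $X_r$ preserves the image. Thus $F$ acts on the multiplicity-free modules of (R2), by a scalar which depends only on $\pi$. We then apply \eqref{shape}.

In (B), an edge inside $X_r$ preserves the image or the kernel. So $F = F_1 + F_2 - F_3$, where $F_1$ collects the edges which preserve the image, $F_2$ those which preserve the kernel, and $F_3$ those which preserve both. The functions on the surjections $V \to W_0$ form a multiplicity-free module for $\GL(W_0) \times \GL(V)$. Hence $F_1$ acts on $H_{\varrho,I}$ by a scalar depending only on $(\tau,\pi)$. In the same way the scalar for $F_2$ depends only on $(\sigma,\pi)$, and that for $F_3$ only on $\pi$. By \eqref{shape} the claim holds, and the lemma is proved in case (B).

For a line $\ell \subset W$, let $E_\ell$ be the average over the group $\{g \in \GL(W): \im(g-1) \subset \ell\}$. In case (B) with $m = n = r$ we have $F = q^{r-1}(q-1) \sum_\ell E_\ell - [r]$ on $L^2(X_r)$. Comparing with \eqref{shape}, we find that the central element $\sum_\ell E_\ell$ acts on $(\kappa,\lambda)$ by $C(\lambda)$.

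Finally, in (A) we write $F = F_{\mathrm{in}} + F_{\mathrm{out}}$, where $F_{\mathrm{in}}$ collects the edges which preserve the image. It acts by a scalar depending only on $\pi$. The other edges inside $X_r$ go from $x$ to $x + y \wedge w$, with $0 \neq y \in \im x$ and $w \notin \im x$. If $\ell$ is spanned by $w \notin \im x$, then $E_\ell$ averages over the points $x + y \wedge w$ with $y \in \im x$. Each edge of $F_{\mathrm{out}}$ arises in this way from $q$ lines. The lines contained in $\im x$ contribute $C(\nu)$. Therefore, on $H_{\varrho,I}$,
$$C(\lambda) = C(\nu) + q^{-2r} \Big( \frac{q^m - q^{2r}}{q-1} + q F_{\mathrm{out}} \Big).$$
The terms in $q^m$ cancel in $\Phi$, which thus acts by $(b-1) q^{2r-1} C(\lambda)$ plus a function of $\pi$. By \eqref{shape} the claim follows.
\end{proof}

We join $I$ and $I \cup a$ by an edge when $a$ is addable, and we call the edge \emph{active} if $\xi(I,a) \neq 0$. A \emph{component} is a connected component of the graph of active edges. Define an operator on $M_\varrho$ by
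$$U_1 e_I = \sum_{a \text{ addable}} v(I,a) \, \xi(I,a) \, e_{I \cup a}.$$
In (P) this is just $R$. In the linear cases we have
\begin{equation} \label{diff}
b^{-r(I)} \Phi_I - b^{-r(J)} \Phi_J = (b - b^{-1}) \Big( \sum_{a \in J} a - \sum_{a \in I} a \Big),
\end{equation}
which is not zero for $I \neq J$ by \eqref{sep}. So the image of $\mathcal{T}$ in $\End(M_\varrho)$ contains the projection onto each $e_I$. It follows that the irreducible $\mathcal{T}$-submodules of $M_\varrho$ are the spans of the components.

\begin{Lem} \label{split}
In the linear cases, let $M'$ be the span of a component, and suppose its ranks are $r', \dots, r'+d$. There is an integer $\varepsilon$ such that the eigenvalues of $\A$ on $M'$ are $\theta_{r'+\varepsilon}, \dots, \theta_{r'+\varepsilon+d}$. On $M'$, the operator $U = \sum_{k \ge 0} b^{\binom k2} U_1^k / [k]!$ satisfies
\begin{equation} \label{UU}
\A U = U \big( b^{-\varepsilon} \Theta + (b-1) L \big), \qquad \Theta U = U \big( \Theta + (b^{-1} - 1) U_1 \Theta \big),
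\end{equation}
and we have
\begin{equation} \label{comm}
(b-1)(U_1 L - L U_1) = \Phi - b^{-\varepsilon} \Theta.
\end{equation}
\end{Lem}

\begin{proof}
Since $P_i \Theta P_j = 0$ for $|i-j| > 1$ and $M'$ is irreducible, the eigenvalues of $\A$ on $M'$ have consecutive indices. So Theorem \ref{itt} applies and gives the first assertion. It also shows that each vector in $V_i^*$ is the component of lowest rank of a unique vector in $Z_i$. This defines an operator $N = 1 + N_1 + N_2 + \cdots$, with $N_k$ of degree $k$, such that
$$\A N = N(b^{-\varepsilon} \Theta + L'), \qquad \Theta N = N(\Theta + R'),$$
for some $L'$ and $R'$ of degrees $-1$ and $1$.

We compare degrees. The second equation gives $R' = (b^{-1}-1) N_1 \Theta$ and $(b^{-k} - 1) N_k = (b^{-1} - 1) N_{k-1} N_1$. Hence $N_k = b^{\binom k2} N_1^k/[k]!$. In degrees $-1$ and $0$, the first equation gives $L' = (b-1)L$ and \eqref{comm} with $N_1$ in place of $U_1$. In degree $1$ it gives
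$$(b-1) R + \Phi N_1 - b^{-\varepsilon} N_1 \Theta = (b-1)(N_2 L - L N_2).$$
Since $N_2 = b N_1^2/(b+1)$, the right side equals
$$\frac{b}{b+1} \Big( N_1 (\Phi - b^{-\varepsilon}\Theta) + (\Phi - b^{-\varepsilon}\Theta) N_1 \Big).$$
Using $N_1 \Theta = b \Theta N_1$, we obtain $(b^2-1) R = b N_1 \Phi - \Phi N_1$. By \eqref{diff}, the entry of $R$ from $I$ to $J$ is then $b^{r(I)} (\sum_{J} a - \sum_{I} a)$ times that of $N_1$. This factor is not zero, so $N_1 = U_1$.
\end{proof}

\begin{Lem} \label{square}
Let $a \neq a'$ be addable to $I$. Put $p = \xi(I,a)$, $p' = \xi(I,a')$, $p_1 = \xi(I \cup a',a)$ and $p_1' = \xi(I \cup a,a')$. Then, in all four cases,
\begin{equation} \label{sq}
p \, p_1' \, \varphi(a',a) = p' p_1 \, \varphi(a,a'), \qquad p_1 \overline{p_1'} = b \, p \, \overline{p'}.
\end{equation}
\end{Lem}

\begin{proof}
By Lemmas \ref{flat} and \ref{split}, $U_1 L - L U_1$ is diagonal. The vanishing of its entry from $I \cup a'$ to $I \cup a$ is the second relation. The first one is equivalent to
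\begin{equation} \label{sq2}
p \, p_1' (a' - a^+) + p' p_1 (a - a'^+) = 0.
\end{equation}
In the linear cases, the part of degree $2$ of \eqref{serre} reads
$$b^3 R^2 \Phi - b(b+1) R \Phi R + \Phi R^2 = 0.$$
By \eqref{diff}, its entry from $I$ to $I \cup \{a,a'\}$ gives \eqref{sq2}.

In (P), let $(T\psi)(x)$ be the sum of $\psi(gx)$ over the transpositions $g$ of $\im x$. By (R3), $T e_I = c(\nu) e_I$. So \eqref{sq2} follows from
$$T R^2 - 2 R T R + R^2 T = R^2.$$
To check this identity, write $y_{ij}$ for $y$ with the distinct values $i$ and $j$ deleted. The left side, applied to $\psi$ and evaluated at $y$, is a sum of terms $\psi((gy)_{ij})$ over ordered pairs $(i,j)$ and transpositions $g$ of $\im y$. The coefficient is $1$ if $g$ moves $i$, it is $-1$ if $g$ moves $j$ but not $i$, and it is $0$ otherwise. Exchanging $i$ and $j$ cancels every term except those with $g = (i \, j)$, which add up to $(R^2 \psi)(y)$.
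\end{proof}

\begin{The} \label{radon}
In all four cases, $M_\varrho$ has an orthogonal basis $(f_I)$, with $f_I$ a multiple of $e_I$, such that
\begin{align*}
\Ra_k f_I & = b^{-\binom k2} \sum_{J \supset I, \ |J \setminus I| = k} \varphi(I, J \setminus I) \, f_J, \\
L f_J & = b^{2r_0 + |J| - 1} \sum_{a \text{ removable}} \omega(a) \, \varphi(a, S \setminus J) \, f_{J \setminus a}, \\
\|f_I\|^2 & = w(I) := b^{2 r_0 |I| + \binom{|I|}{2}} \, \varphi(I, S \setminus I) \prod_{a \in I} \omega(a).
\end{align*}
In the linear cases $M_\varrho$ is an irreducible $\mathcal{T}$-module, and Lemma \ref{split} holds on it with $\varepsilon = 0$.
\end{The}

\begin{proof}
We first show that every edge is active. In \eqref{sq} the labels $a$ and $a'$ lie in different strings, so both values of $\varphi$ are non-zero. Hence, if two adjacent sides of a square are active, so are all four.

In each string take the longest initial segment that can be reached from $\emptyset$ by active edges within that string. Let $K$ be the union of these segments. By induction on the rank, all the edges between ideals contained in $K$ are active. Suppose that an active edge $(I, I \cup a)$ had $I \subset K$ and $a \notin K$. Using squares, we could remove from $I$, one by one, all the labels outside the string of $a$. This would contradict the choice of $K$. So the ideals contained in $K$ form a component.

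Let $P = S \setminus K$. The trace of $U_1 L - L U_1$ on this component is $0$. In (P), Lemmas \ref{flat} and \ref{ident}$(b)$ then give $K = S$. In the linear cases, \eqref{comm} and Lemma \ref{ident}$(a)$ give
$$z \big( b^{|P| - \varepsilon} - 1 \big) = (b-1) \sum_{a \in P} a.$$
The eigenvalues $\theta_{r_0+\varepsilon}, \dots, \theta_{r_0 + \varepsilon + |K|}$ are among those listed in Lemma \ref{flat}, so $0 \le \varepsilon \le |P|$. Thus $\sum_{a \in P} a = z [|P| - \varepsilon]$ is an integer multiple of $z$. By \eqref{sep} we get $P = \emptyset$, and then $\varepsilon = 0$. This proves that all the edges are active, and also the last assertion of the theorem.

Next we compute $|\xi|^2$. The two relations \eqref{sq} imply
$$|\xi(I \cup a',a)|^2 = b \, \frac{\varphi(a',a)}{\varphi(a,a')} \, |\xi(I,a)|^2.$$
The numbers $\gamma$ satisfy the same recurrence. Therefore $|\xi(I,a)|^2 = g(a) \gamma(I,a)$ for some $g(a)$ which does not depend on $I$. The diagonal entries of $L U_1 - U_1 L$ are the numbers $\Psi_I$. This says that Lemma \ref{ident}$(c)$ also holds with $|\xi|^2$ in place of $\gamma$.

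Fix $a \in S$, and let $K$ now be obtained from $S$ by deleting $a$ and the later labels of its string. We sum both versions of Lemma \ref{ident}$(c)$ over $I \subset K$. All the terms cancel except those of the edges which add $a$, and we obtain
$$g(a) \sum_I (v\gamma)(I,a) = \sum_{I \subset K} \Psi_I = \sum_I (v\gamma)(I,a).$$
By Lemma \ref{ident}$(b)$ the middle sum is not zero, so $g(a) = 1$.

Finally, by the first relation in \eqref{sq}, the product of the numbers $\xi(J,a)/\varphi(J,a)$ along an increasing path from $\emptyset$ to $I$ does not depend on the path. Let $f_I$ be this product times $e_I$. Then
$$R f_I = \sum_{a \text{ addable}} \varphi(I,a) f_{I \cup a}, \qquad \frac{\|f_{I \cup a}\|^2}{\|f_I\|^2} = \frac{\gamma(I,a)}{\varphi(I,a)^2} = \frac{w(I \cup a)}{w(I)}.$$
This gives the norms and, taking adjoints, the formula for $L$. By \eqref{sym}, the coefficient of $f_J$ in $R^k f_I$ is $[k]! \, \varphi(I, J \setminus I)$. The formula for $\Ra_k$ now follows from \eqref{chains}.
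\end{proof}

\section{The algebra $\End_G(L^2(X))$} \label{s4}

We regard $\Hom_G(H_{\varrho,I},H_{\varrho,J})$ as a subspace of $\End_G(L^2(X))$, extending its elements by zero on the orthogonal complement of $H_{\varrho,I}$. By Schur's lemma these subspaces are lines. They are orthogonal for the Hilbert--Schmidt inner product and they span the algebra. Let $E_\varrho^{I,J}$ be the element of this line which sends $f_I$ to $f_J$. Put
$$\zeta(I) = \frac{c_{r_0+1} \cdots c_{r(I)}}{[|I|]!}, \qquad N(I) = \frac{w(I) \, ([|I|]!)^2}{\prod_{r_0 \le i < r(I)} u_i \, c_{i+1}}.$$

\begin{The} \label{table}
In each of the cases \textnormal{(P), (B), (A)} and \textnormal{(H)}, the operators
$$\Lambda_\varrho^{I,J} = \frac{|X_{r(I)}|}{\dim \varrho} \, \frac{\zeta(I)}{\zeta(J)} \, E_\varrho^{I,J}$$
form an orthogonal basis of $\End_G(L^2(X))$ with the following properties.
\begin{itemize}
\item[$(a)$] The product $\Lambda_{\varrho'}^{J',K} \circ \Lambda_\varrho^{I,J}$ is zero unless $\varrho' = \varrho$ and $J' = J$, and
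$$\Lambda_\varrho^{J,K} \circ \Lambda_\varrho^{I,J} = \frac{|X_{r(J)}|}{\dim \varrho} \, \Lambda_\varrho^{I,K}.$$
\item[$(b)$] Let $x_1 \in X_{r(I)}$ and $x_2 \in X_{r(J)}$ satisfy $x_2 \le x_1$. The kernel of $\Lambda_\varrho^{I,J}$ at $(x_2,x_1)$ is zero unless $J \subset I$, and in that case it equals
$$\frac{[|J|]! \, [|I \setminus J|]!}{[|I|]!} \, \varphi(J, I \setminus J).$$
\item[$(c)$] The adjoints are given by $(\Lambda_\varrho^{I,J})^\star = \dfrac{N(J)}{N(I)} \, \Lambda_\varrho^{J,I}$.
\end{itemize}
No other elements of the lines $\Hom_G(H_{\varrho,I},H_{\varrho,J})$ satisfy both $(a)$ and $(b)$.
\end{The}

\begin{proof}
Part $(a)$ follows from $E_\varrho^{J,K} E_\varrho^{I,J} = E_\varrho^{I,K}$.

For $(b)$, put $k = r(I) - r(J)$. The kernel is constant on the nested pairs of ranks $r(J)$ and $r(I)$. Its sum over these pairs is the trace of $\Ra_k \Lambda_\varrho^{I,J}$. By Theorem \ref{radon} this trace is zero unless $J \subset I$, in which case it equals
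$$|X_{r(I)}| \, \frac{\zeta(I)}{\zeta(J)} \, b^{-\binom k2} \, \varphi(J, I \setminus J).$$
By \eqref{chains}, the number of these pairs is $|X_{r(I)}| \, c_{r(J)+1} \cdots c_{r(I)} / (b^{\binom k2} [k]!)$. Dividing gives $(b)$.

For $(c)$, we have $(E_\varrho^{I,J})^\star = w(J) w(I)^{-1} E_\varrho^{J,I}$. By \eqref{chains}, $N(I)$ equals $w(I)/(|X_{r(I)}| \zeta(I)^2)$ up to a factor independent of $I$, and $(c)$ follows.

Lastly, $(b)$ determines the operators $\Lambda_\varrho^{I,\emptyset}$, and then $(a)$ with $K = \emptyset$ determines the others.
\end{proof}

\begin{Rem}
The theorem of Marco and Parcet is recovered as follows. In case (P) take $n \ge m$ and $\mu = (n)$. The corresponding components make up the $S(V)$-invariant functions, which are the functions of $\im x \in \mathcal{P}(W)$. Only the partitions $\lambda = (m-s,s)$ occur. For them $r_0 = s$, $z = n$, and $S = \{s, \dots, m-s-1\}$ is a single string, so an ideal is determined by its rank $r$.

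For a single string only one ordering contributes to \eqref{sym}, and hence the number in $(b)$ is $1$. Moreover $N(I)$ is proportional to $\binom{m-r}{s} / \binom{r}{s}$, so $(c)$ is the formula for adjoints in \cite[Proposition 2.9]{MP1}. Our kernels are therefore the kernels of \cite{MP1}, pulled back by the map $x \mapsto \im x$. The fibres of this map have constant size on each $X_r$, so $(a)$ becomes \cite[Theorem 2.10]{MP1}. The same choice of $\mu$ in case (B) gives the algebra of the subspace lattice studied in \cite{D2,MP2}.
\end{Rem}

\begin{Rem}
Let $Q_I$ be the projection onto $H_{\varrho,I}$. It is the product of the projections onto an isotypic component and onto a type, both of which are given by characters. Theorem \ref{radon} yields the construction
$$E_\varrho^{I,J} = b^{\binom{|I|}{2} + \binom{|J|}{2}} \, w(I)^{-1} \, Q_J \, \Ra_{|J|} \, Q_\emptyset \, \Ra_{|I|}^\star \, Q_I.$$
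We do not obtain a closed formula for the kernels at pairs which are not nested.
\end{Rem}

We turn to the Terwilliger algebra. The \emph{endpoint} of an irreducible $\mathcal{T}$-module is the least $r$ such that $\theta_r$ is an eigenvalue of $\Theta$ on it. The \emph{dual endpoint} is defined in the same way with $\A$. The module is \emph{thin} if the eigenvalues of $\Theta$ on it are simple.

\begin{The} \label{terw}
Let $\mathcal{T}$ be the Terwilliger algebra of a bilinear, alternating or Hermitian forms graph.
\begin{itemize}
\item[$(a)$] Up to isomorphism, the irreducible $\mathcal{T}$-modules are exactly the spaces $M_\varrho$. The action on the basis $(f_I)$ is given by Lemma \ref{flat} and Theorem \ref{radon}.
\item[$(b)$] The endpoint and the dual endpoint of $M_\varrho$ both equal $r_0$. The dimension of its part of rank $r_0 + k$ is the coefficient of $y^k$ in
$$\prod_{i \ge 1} \big( 1 + y + \dots + y^{h_i - l_i} \big).$$
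In particular, $M_\varrho$ is thin if and only if at most one string is non-empty.
\item[$(c)$] Two modules $M_\varrho$ are isomorphic if and only if they have the same pair $(r_0,S)$. The multiplicity of this module in $L^2(X)$ is the sum of $\dim \varrho$ over the representations with that pair.
\end{itemize}
Thus $\mathcal{T}$ is the direct sum, over the pairs $(r_0,S)$ which occur, of full matrix algebras of order $\prod_i (h_i - l_i + 1)$.
\end{The}

\begin{proof}
The algebra $\mathcal{T}$ is semisimple, because it is closed under adjoints. It acts faithfully on $L^2(X) = \bigoplus_\varrho \varrho \otimes M_\varrho$. So $(a)$ follows from Theorem \ref{radon}, and $(b)$ follows from Lemma \ref{flat} by counting ideals.

By \eqref{zeta}, the matrices of $\Theta$, $\Phi$, $R$ and $L$ in the basis $(f_I)$ depend only on $(r_0,S)$. Conversely, the module determines $r_0$, and it determines the lines spanned by the $f_I$ as the joint eigenspaces of $\Theta$ and $\Phi$. By \eqref{diff}, each non-zero entry of $R$ determines the label of its edge. All the labels are found in this way, so the module determines $S$. This proves $(c)$.
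\end{proof}

\begin{Rem}
As an example, in case (B) with $3 \le m \le n$ take $\kappa = \emptyset$, $\lambda = (m-1,1)$ and $\mu = (n-1,1)$. Then $r_0 = 1$, and the strings are $\{q, \dots, q^{m-2}\}$ and $\{q^{-1}\}$. We obtain a non-thin module with endpoint $1$ and dimension $2(m-1)$, with $F f_\emptyset = -q f_\emptyset$. Modules of this kind are the subject of \cite{HI}.
\end{Rem}

\section{The Fourier transform $\Fo$} \label{s5}

In this section $X$ is one of the linear cases. Recall that $\Fo$ exchanges the isotypic components of $\varrho$ and $\varrho^*$, and that these two representations have the same pair $(r_0,S)$. For ideals $J$ and $K$ put
\begin{multline*}
k(K,J) = \frac{b^{r_0(|J| - |K|)}}{\prod_{a \in K} a} \sum_{I \subset J \cap K} (-z)^{|I|} \, b^{|I| \, |S \setminus K| + \binom{|J \setminus I|}{2}} \\ \times \varphi(I, K \setminus I) \, \varphi(J \setminus I, S \setminus J) \prod_{a \in J \setminus I} (z-a),
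\end{multline*}
where $I$ runs over ideals.

\begin{The} \label{fourier}
Let $0 \neq \psi \in H_{\varrho,\emptyset}$, and let $\psi'$ be the restriction of $\Fo \psi$ to $X_{r_0}$. Then $0 \neq \psi' \in H_{\varrho^*,\emptyset}$, and for every ideal $J$
$$\Fo \, E_\varrho^{\emptyset,J} \psi = \sum_K k(K,J) \, E_{\varrho^*}^{\emptyset,K} \psi'.$$
\end{The}

\begin{proof}
The functions $E_\varrho^{\emptyset,J} \psi$ span an irreducible $\mathcal{T}$-module. By \eqref{dual}, its image under $\Fo$ is an irreducible $\mathcal{T}$-module inside the $\varrho^*$-isotypic component. So this image has a basis $(E_{\varrho^*}^{\emptyset,K} \psi'')$ with $\psi'' \in H_{\varrho^*,\emptyset}$. Identify both bases with $(f_I)$. Then $\Fo$ becomes an invertible operator $\Omega$ on $M_\varrho$ with $\Omega \A = \Theta \Omega$ and $\Omega \Theta = \A \Omega$. Since $k(\emptyset,\emptyset) = 1$, it is enough to show that the matrix of $\Omega$ is proportional to $k$.

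Let $B = \Omega^{-1} U$. By \eqref{UU} with $\varepsilon = 0$,
$$\Theta B = B \big( \Theta + (b-1) L \big), \qquad \A B = B \big( \Theta + (b^{-1} - 1) U_1 \Theta \big).$$
If $B_j$ is the part of $B$ of degree $j$, the first equation says that $(b^{-j} - 1) B_j \Theta = (b-1) B_{j+1} L$. Hence $B_j = 0$ for $j > 0$ and
$$B = D \sum_{j \ge 0} \frac{Y^j}{[j]!}, \qquad Y = L \Theta^{-1},$$
where $D = B_0$ is invertible. In degrees $1$ and $0$, the second equation gives
$$R D = -b^{-1} D U_1 \Theta, \qquad \Phi D + (b-1) R D Y = D \Theta + (b^{-1} - 1) D Y U_1 \Theta.$$
We have $U_1 \Theta Y = b \, U_1 L$ and $Y U_1 \Theta = b \, L U_1$. Substituting the first relation in the second and using \eqref{comm}, we get $\Phi D = D \Phi$. So $D f_I = D_I f_I$ for some scalars $D_I$. The first relation now reads $D_{I \cup a} = - b^{2r(I)+1} a D_I / (\alpha \beta)$. After rescaling $\Omega$ so that $D_\emptyset = 1$, it follows from \eqref{zeta} that
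$$D_I^{-1} = (-z)^{|I|} \, b^{|I| \, |S \setminus I|} \prod_{a \in I} a^{-1}.$$

By Euler's identity for $q$-exponentials,
$$\Omega = U B^{-1}, \qquad B^{-1} = \sum_{j \ge 0} (-1)^j b^{\binom j2} \frac{Y^j}{[j]!} \, D^{-1}.$$
The powers of $U_1$ and $L$ are computed from Theorem \ref{radon} and \eqref{sym}. They give
\begin{align*}
U f_I & = \sum_{K \supset I} b^{-r(I) |K \setminus I|} \, \varphi(I, K \setminus I) \prod_{a \in K \setminus I} a^{-1} \ f_K, \\
B^{-1} f_J & = \sum_{I \subset J} D_I^{-1} \, b^{r_0 |J \setminus I| + \binom{|J \setminus I|}{2}} \, \varphi(J \setminus I, S \setminus J) \prod_{a \in J \setminus I} (z-a) \ f_I.
\end{align*}
Composing these two formulas yields $\Omega f_J = \sum_K k(K,J) f_K$, as required.
\end{proof}

\begin{Rem}
When $\varrho$ is trivial, $S = \{1, b, b^2, \dots\}$ is a single string and $f_I$ is a multiple of the indicator function of $X_{|I|}$. In that case $k(K,J)$ gives the eigenvalues of the forms scheme found in \cite{De,DG,St}. In general the sum which defines $k(K,J)$ has one index for each non-empty string.
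\end{Rem}

\end{document}
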